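\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\per}{\mathrm{per}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Short-range crystals with defects: a short proof]{Reduced Hartree--Fock crystals with extended defects:\\ a short proof by a shifted contraction}
\author{Claude}
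\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reduced Hartree--Fock equation for an insulating crystal with Yukawa interaction, when the nuclear charge is perturbed by a small function with no decay or symmetry. Lahbabi constructed the ground state of this system, estimated its decay, and expanded the density of states to second order for dilute Bernoulli defects. We give a short, self-contained proof of these results. After a multiple of the potential is added to both sides, the equation becomes a contraction in a whole family of exponentially weighted $L^2$ norms, and no dielectric operator has to be inverted. The same inequality gives exponential decay and the expansion to every order.
\end{abstract}

\maketitle

\section{Introduction}

A real crystal contains impurities throughout its volume. Each of them displaces the surrounding electrons, and the displaced charge acts in turn on all the others. A mean-field description of such a material is therefore a nonlinear equation for infinitely many particles, with data that are neither periodic nor decaying.

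\medskip

The aim of this note is to give a short proof of the results of Lahbabi~\cite{L} on this problem. The model is the reduced Hartree--Fock (rHF) model in dimension $d\in\{1,2,3\}$, with Yukawa interaction of mass $m>0$. Given a nuclear charge $\nu_{\rm nuc}$ and a Fermi level $\epsilon_F$, one looks for a locally trace class operator $\gamma$ on $L^2(\R^d)$, with density $\rho_\gamma$, such that
\begin{equation}\label{eq:rHF}
\left\{\begin{array}{l}
\gamma=\one(H\le\epsilon_F),\\[1mm]
H=-\frac12\Delta+V,\\[1mm]
-\Delta V+m^2V=\kappa\,(\rho_\gamma-\nu_{\rm nuc}),
\end{array}\right.
\qquad\kappa=|S^{d-1}|.
\end{equation}

Periodic nuclear charges were treated by Catto, Le Bris and Lions~\cite{CLL}, local defects by Canc\`es, Deleurence and Lewin~\cite{CDL}, and stationary random charges by Canc\`es, Lahbabi and Lewin~\cite{CaLaLe}. In~\cite{L}, Lahbabi solved~\eqref{eq:rHF} for $\nu_{\rm nuc}=\nu_\per+\nu$, where $\nu_\per$ is the charge of a periodic insulator and $\nu$ is any small function in $L^2_\unif$. She also proved a thermodynamic limit, a decay estimate of order $e^{-c(\log R)^2}$, and a second order expansion of the density of states for Bernoulli defects, which extends a linear result of Klopp~\cite{Klopp}.

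Her proof, which follows a scheme of Hainzl, Lewin and S\'er\'e~\cite{HLS}, linearizes the equation and inverts the dielectric operator on $L^2_\unif$. The inversion takes commutator estimates, a recursion over length scales, a weak-$*$ compactness argument and a separate proof of injectivity. The nonlinear remainder is then localized, and the Bernoulli expansion requires a classification of the configurations of defects.

Later work concerns neighbouring models. At positive temperature, Levitt \cite{Levitt} treated small local defects and Chenn and Zhang~\cite{CZ} treated small stationary ones; both invert the linearized operator. On the lattice, Ducatez~\cite{Duc} obtained existence and exponential locality from a contraction and Combes--Thomas bounds when the interaction is weak; see also~\cite{MS}. Thomas~\cite{Thomas} proved exponential locality for self-consistent tight binding models, assuming that the linearized operator is invertible.

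\medskip

Our argument needs neither an inversion nor a weak interaction. From now on, let $V$ stand for the change of the mean-field potential, and let $F(V)$ be the resulting change of the electronic density. The equation reads $(-\Delta+m^2)V=\kappa(F(V)-\nu)$, and we rewrite it as
\begin{equation}\label{eq:idea}
V=\kappa\,(-\Delta+m^2+\kappa M)^{-1}\big(MV+F(V)-\nu\big).
\end{equation}
Increments of $F$ have the form $-\cA(V_1-V_2)$, where $0\le\cA\le M$ for a suitable constant $M$. Hence $V\mapsto MV+F(V)$ is $M$-Lipschitz for the $L^2$ norm, while the operator in front of it has norm $\kappa/(m^2+\kappa M)<1/M$. This strict inequality survives the insertion of a slowly varying exponential weight. Taking the supremum over the centre of the weight gives existence, and fixing the centre gives exponential locality. The expansion of the density of states then follows from Taylor's formula.

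The ingredients are classical. Adding a multiple of the unknown to both sides is the usual first step of monotone iteration~\cite{Sat}. The iteration defined by~\eqref{eq:idea} is the Yukawa analogue of Kerker's scheme~\cite{Kerker}, whose damped version is analysed in~\cite{Levitt}. The sign of the linear response of an insulator is proved in~\cite{CL}. Monotonicity and Lipschitz continuity of the density are the basis of the theory of Schr\"odinger--Poisson systems in bounded domains, including its contraction arguments~\cite{Nier,KR,BER}. The weights are those of Combes and Thomas~\cite{CT}. As in~\cite{Klopp,L}, we use the Helffer--Sj\"ostrand formula and a finite volume approximation. We differentiate in the Bernoulli parameter by Russo's formula~\cite{Russo}, in an iterated form like that used in homogenization by Duerinckx and Gloria~\cite{DG}. Our contribution is the observation that the shift and the weights together reduce all the results of~\cite{L} to one inequality, \eqref{eq:contr} below. No lemma of~\cite{L} is used.

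\medskip

Section~\ref{sec:results} contains the statements. In Section~\ref{sec:response} we prove the weighted Lipschitz bound on the density. The four theorems are deduced from it in Sections~\ref{sec:existence}--\ref{sec:dos}.

\section{Statement of the main results}\label{sec:results}

\subsection{The host crystal}

Charges and potentials are real valued. We set $\Gamma=[-1/2,1/2)^d$, $\Gamma_L=L\Gamma$ and $\norm{f}_{L^2_\unif}=\sup_{k\in\Z^d}\norm{f}_{L^2(\Gamma+k)}$. The trace class and the Hilbert--Schmidt class are denoted by $\Sch_1$ and $\Sch_2$.

The convolution kernel $Y_m$ of $\kappa(-\Delta+m^2)^{-1}$ is $m^{-1}e^{-m|x|}$, $K_0(m|x|)$ or $|x|^{-1}e^{-m|x|}$, for $d=1,2,3$ respectively. It satisfies
\begin{equation}\label{eq:Y}
Y_m>0,\qquad \int_{\R^d}Y_m=\frac{\kappa}{m^2},\qquad e^{a|\cdot|}Y_m\in L^1\cap L^2\quad\text{for }0\le a<m.
\end{equation}
Thus $\norm{Y_m*f}_{L^\infty}\le C\norm{f}_{L^2_\unif}$, and $Y_m*f$ is the only tempered solution of $(-\Delta+m^2)V=\kappa f$. As in~\cite{L}, the last line of~\eqref{eq:rHF} is understood in this sense.

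We fix a $\Z^d$-periodic charge $\nu_\per\in L^2_\unif$ and the corresponding periodic solution $(\gamma_0,V_\per)$ of~\eqref{eq:rHF}; see~\cite{CLL,CDL,L}. Its density lies in $L^2_\unif$, so $V_\per$ is bounded. We assume that the crystal is an insulator:
\[
H_0:=-\tfrac12\Delta+V_\per-\epsilon_F\qquad\text{satisfies}\qquad g:=\dist(0,\sigma(H_0))>0.
\]
Constants $C,c>0$ depend only on $d$, $m$ and the host crystal, unless a subscript indicates otherwise.

\subsection{Existence of ground states}

The first two theorems are \cite[Theorems~2.1 and~2.2]{L}. We follow the numbering of the March 2013 preprint.

\begin{theorem}[Existence and uniqueness]\label{th:exist}
There are $\alpha_c,C>0$ with the following property. If $\norm{\nu}_{L^2_\unif}\le\alpha_c$, then~\eqref{eq:rHF} with $\nu_{\rm nuc}=\nu_\per+\nu$ has exactly one locally trace class solution $\gamma$ such that
\begin{equation}\label{eq:rhobound}
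\norm{\rho_\gamma-\rho_{\gamma_0}}_{L^2_\unif}\le C\norm{\nu}_{L^2_\unif}.
\end{equation}
\end{theorem}

We call $\nu$ \emph{admissible} if $\norm{\nu}_{L^2_\unif}\le\alpha_c$. In that case we write $\gamma_\nu$ for the solution, $V_\per+V_\nu$ for its potential, and $\rho_\nu=\rho_{\gamma_\nu}-\rho_{\gamma_0}$.

\begin{theorem}[Thermodynamic limit]\label{th:thermo}
If $\nu$ is admissible and $B\subset\R^d$ is a bounded measurable set, then $\norm{\one_B(\gamma_{\nu\one_{\Gamma_L}}-\gamma_\nu)\one_B}_{\Sch_1}\to0$ as $L\to\infty$.
\end{theorem}

\subsection{Decay estimates}

\begin{theorem}[Exponential locality]\label{th:decay}
Let $y\in\R^d$ and $R\ge0$. If two admissible defects $\nu,\nu'$ coincide on the ball $B(y,R)$, then
\begin{multline*}
\norm{V_\nu-V_{\nu'}}_{H^2(\Gamma+y)}+\norm{\rho_\nu-\rho_{\nu'}}_{L^2(\Gamma+y)}+\norm{\one_{\Gamma+y}(\gamma_\nu-\gamma_{\nu'})}_{\Sch_1}\\
\le Ce^{-cR}\norm{\nu-\nu'}_{L^2_\unif}.
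\end{multline*}
\end{theorem}

Take $\nu'=0$ and let $\Omega_R=\{x:\dist(x,\supp\nu)\ge R\}$. Applying the theorem to each unit cube that meets $\Omega_R$, we get
\[
\norm{V_\nu}_{H^2_\unif(\Omega_R)}+\norm{\rho_\nu}_{L^2_\unif(\Omega_R)}\le Ce^{-cR}\norm{\nu}_{L^2_\unif}.
\]
This implies \cite[Theorem~2.3]{L}, and it is the exponential rate that was expected there. The pairs $(\nu,\nu\one_{\Gamma_L})$ and $(\nu_1+\nu_2,\nu_2)$ give \cite[Propositions~2.5 and~2.6]{L}, with $\alpha_c$ halved in the second case.

\subsection{Asymptotic expansion of the density of states}

Let $\chi\in L^2(\R^d)$ be supported in $\Gamma$, with $\norm{\chi}_{L^2}\le\alpha_c$. For any $S\subset\Z^d$, the defect $\nu_S=\sum_{k\in S}\chi(\cdot-k)$ is admissible, and we put $H_S=H_0+V_{\nu_S}$. Let $\EE_p$ denote the expectation when each site belongs to $S$ independently with probability $p$. The density of states $n_p$ is given by
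\[
\langle n_p,\varphi\rangle=\EE_p\Tr\big(\one_\Gamma\,\varphi(H_S)\,\one_\Gamma\big),\qquad\varphi\in\cS(\R).
\]
For finite $K\subset\Z^d$, the operator $\varphi(H_K)-\varphi(H_0)$ is trace class, as we check in Section~\ref{sec:dos}. Its trace is $-\langle\xi_K',\varphi\rangle$, where $\xi_K$ is the spectral shift function. For $K\neq\emptyset$ we set
\[
\mu_K=-\frac1{|K|}\sum_{K'\subset K}(-1)^{|K\setminus K'|}\xi'_{K'}.
\]
Finally, let $\cN_{\alpha,\beta}(\varphi)=\sup_x|x^\alpha\varphi^{(\beta)}(x)|$ and
\[
[\varphi]_j=\sum_{\alpha\le(j+1)d+4}\ \sum_{\beta\le(j+1)d+3}\cN_{\alpha,\beta}(\varphi).
\]

\begin{theorem}[Expansion to every order]\label{th:dos}
For each $j\ge1$, the series $\mu_j=\sum_{K\ni0,\,|K|=j}\mu_K$ converges in $\cS'(\R)$. For each $J\ge0$ there is a constant $C_J$, independent of $\chi$, such that for all $p\in[0,1]$ and $\varphi\in\cS(\R)$,
\[
\Big|\langle n_p-n_0,\varphi\rangle-\sum_{j=1}^Jp^j\langle\mu_j,\varphi\rangle\Big|\le C_J\norm{\chi}_{L^2}\,[\varphi]_{J+1}\,p^{J+1}.
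\]
\end{theorem}

This contains \cite[Theorem~2.7]{L}, which covers $J\le2$ and uses the larger ranges $\alpha\le(J+3)(d+1)$ and $\beta\le J+4+(J+2)d$. (The factors $p^j$ are omitted from the display there by an evident misprint.)

\section{Response of the density in weighted norms}\label{sec:response}

We work with potentials in
\[
\cV=\{V\in L^\infty(\R^d;\R):\norm{V}_{L^\infty}\le g/2\}.
\]
For $V\in\cV$, the spectrum of $H_0+V$ lies in $\Sigma=\sigma(H_0)+[-g/2,g/2]$, a set that does not contain $0$. For $z\notin\Sigma$, put
\[
G_V(z)=(z-H_0-V)^{-1},\qquad\Lambda(z)=1+\frac{1+|z|}{\dist(z,\Sigma)}.
\]
The operator $1-\Delta$ differs from $2(H_0+V-z)$ by a function of size at most $C(1+|z|)$. Also $\norm{f(1-\Delta)^{-1}}_{\Sch_2}=C\norm{f}_{L^2}$, because $(1+|p|^2)^{-1}\in L^2(\R^d)$ for $d\le3$. Therefore
\begin{equation}\label{eq:HS}
\norm{(1-\Delta)G_V(z)}\le C\Lambda(z),\qquad\norm{fG_V(z)}_{\Sch_2}\le C\Lambda(z)\norm{f}_{L^2}.
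\end{equation}

Fix a positively oriented rectangle $\cC$ that avoids $\Sigma$, passes through $0$, and encloses exactly the negative part of $\Sigma$. Then $\Lambda$ is bounded on $\cC$, and
\begin{equation}\label{eq:P}
P_V:=\one(H_0+V\le0)=\frac1{2\pi i}\oint_\cC G_V(z)\,dz.
\end{equation}
By~\eqref{eq:HS}, $\norm{fP_V}_{\Sch_2}^2\le C\int|f|^2$. So $P_V$ is locally trace class and $0\le\rho_{P_V}\le C$. We define
\[
F(V)=\rho_{P_V}-\rho_{\gamma_0}\in L^\infty(\R^d).
\]

For $0<a\le1$ and $y\in\R^d$, let
\[
w(x)=w_{a,y}(x)=e^{-a\langle x-y\rangle},\qquad\norm{f}_{a,y}=\norm{w_{a,y}f}_{L^2},
\]
where $\langle x\rangle=(1+|x|^2)^{1/2}$. We have $w(x)\le e^{a|x-x'|}w(x')$ for all $x,x'$, and $w\ge c$ on $2\Gamma+y$. For fixed $a$, the norm $\sup_y\norm{\cdot}_{a,y}$ is equivalent to that of $L^2_\unif$.

\begin{proposition}[Weighted Lipschitz bound]\label{prop:lip}
There are $M,C_1>0$ and $a_1\in(0,1]$ such that, for all $V_1,V_2\in\cV$, $0<a\le a_1$ and $y\in\R^d$,
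\[
\norm{M(V_1-V_2)+F(V_1)-F(V_2)}_{a,y}\le(M+C_1a)\norm{V_1-V_2}_{a,y}.
\]
\end{proposition}

We derive this from two lemmas, which are proved at the end of the section. In both, $V_1,V_2\in\cV$, $W=V_1-V_2$, $H_i=H_0+V_i$ and $G_i=G_{V_i}(z)$. The first moves the weight through a resolvent.

\begin{lemma}\label{lem:CT}
There is $c_0\in(0,1]$ such that, for $z\notin\Sigma$, $0<a\le c_0/\Lambda(z)$ and $y\in\R^d$,
\begin{equation}\label{eq:CT}
w\,(G_1-G_2)=G_1(1+E)\,wW\,G_2\qquad\text{with}\qquad\norm{E}\le Ca\Lambda(z).
\end{equation}
Consequently,
\begin{equation}\label{eq:trace}
\norm{\one_{\Gamma+y}(G_1-G_2)}_{\Sch_1}\le C\Lambda(z)^2\norm{W}_{a,y}.
\end{equation}
\end{lemma}

The second gives the sign of the response.

\begin{lemma}\label{lem:sign}
The formula
\[
\langle f,\cA h\rangle=-\frac1{2\pi i}\oint_\cC\Tr\big((\bar fG_1)(hG_2)\big)\,dz,\qquad f,h\in L^2(\R^d;\mathbb C),
\]
defines a self-adjoint operator with $0\le\cA\le M$, where $M>0$ does not depend on $V_1,V_2$.
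\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lip}]
Take $a_1=c_0/\max_\cC\Lambda$, and let $f$ be bounded with compact support. By~\eqref{eq:P}, \eqref{eq:CT} and~\eqref{eq:HS}, the operator $\bar fw(P_{V_1}-P_{V_2})$ is trace class, and its trace is
\[
\int_{\R^d}\bar f\,w\,\big(F(V_1)-F(V_2)\big)=\frac1{2\pi i}\oint_\cC\Tr\big((\bar fG_1)(1+E)(wWG_2)\big)\,dz.
\]
The term without $E$ equals $-\langle f,\cA(wW)\rangle$. By~\eqref{eq:HS}, the term with $E$ is at most $C_1a\norm{f}_{L^2}\norm{wW}_{L^2}$ in modulus. Since such $f$ are dense in $L^2$,
\[
\norm{w\big(MW+F(V_1)-F(V_2)\big)-(M-\cA)(wW)}_{L^2}\le C_1a\norm{wW}_{L^2}.
\]
The result follows because $0\le M-\cA\le M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:CT}]
Write $w=e^{-\Phi}$ with $\Phi=a\langle x-y\rangle$. For $u\in H^2(\R^d)$ we have $wu\in H^2(\R^d)$ and
\[
wH_1u=(H_1+D)\,wu,\qquad D=-\nabla\Phi\cdot\nabla-\tfrac12\big(\Delta\Phi+|\nabla\Phi|^2\big).
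\]
The coefficients of $D$ are bounded by $Ca$. By~\eqref{eq:HS}, $\norm{DG_1}\le Ca\Lambda(z)$, and this is at most $1/2$ if $c_0$ is small. Then $z-H_1-D=(1-DG_1)(z-H_1)$ is invertible, so
\[
wG_1=G_1(1-DG_1)^{-1}w=:G_1(1+E)\,w,\qquad\norm{E}\le2\norm{DG_1}\le1.
\]
Together with $G_1-G_2=G_1WG_2$, this gives~\eqref{eq:CT}. To obtain~\eqref{eq:trace}, multiply~\eqref{eq:CT} on the left by $w^{-1}\one_{\Gamma+y}$, whose $L^2$ norm is at most $C$, and use~\eqref{eq:HS} twice.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
By~\eqref{eq:HS}, the form is bounded by a constant $M$ independent of $V_1,V_2$. It remains to show that $\langle f,\cA f\rangle\ge0$, which also gives self-adjointness.

The operator $\varepsilon\lfloor H_i/\varepsilon\rfloor$ has pure point spectrum and differs from $H_i$ by at most $\varepsilon$ in norm. Using it in place of $H_i$ changes $\bar fG_1$ and $fG_2$ by $O(\varepsilon)$ in $\Sch_2$, uniformly on $\cC$. We may therefore assume that $H_1$ and $H_2$ have orthonormal bases of eigenfunctions $(u_j)$ and $(v_k)$, with eigenvalues $(\lambda_j)$ and $(\lambda'_k)$. Then
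\[
\Tr\big((\bar fG_1)(fG_2)\big)=\sum_{j,k}\frac{|\langle u_j,fv_k\rangle|^2}{(z-\lambda_j)(z-\lambda'_k)}.
\]
The sum of the moduli is at most $\norm{\bar fG_1}_{\Sch_2}\norm{fG_2}_{\Sch_2}$, so we can integrate term by term. The integral $\frac1{2\pi i}\oint_\cC(z-\lambda_j)^{-1}(z-\lambda'_k)^{-1}dz$ is $0$ if $\lambda_j$ and $\lambda'_k$ have the same sign, and $-|\lambda_j-\lambda'_k|^{-1}$ otherwise. Hence $\langle f,\cA f\rangle\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{th:exist} (Existence and uniqueness)}\label{sec:existence}

\subsection*{Step 1: The shifted map}
Let $V\in\cV$ and $\nu\in L^2_\unif$. Subtracting the periodic equation, we see that $\gamma=P_V$ solves~\eqref{eq:rHF} with potential $V_\per+V$ if and only if
\begin{equation}\label{eq:V}
(-\Delta+m^2)V=\kappa\big(F(V)-\nu\big).
\end{equation}
Add $\kappa MV$ to both sides and put $m_*=(m^2+\kappa M)^{1/2}$. Then~\eqref{eq:V} is equivalent to
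\[
V=T_\nu(V):=Y_{m_*}*\big(MV+F(V)-\nu\big).
\]
By~\eqref{eq:Y}, $M\int Y_{m_*}=\kappa M/(m^2+\kappa M)<1$. By dominated convergence we can fix $a_0\in(0,a_1]$, with $a_0<m_*$, such that
\[
\theta:=(M+C_1a_0)\,\norm{e^{a_0|\cdot|}Y_{m_*}}_{L^1}<1.
\]
For $0<a\le a_0$ we have the pointwise bound $w|Y_{m_*}*f|\le(e^{a_0|\cdot|}Y_{m_*})*(w|f|)$. Young's inequality and Proposition~\ref{prop:lip} now give
\begin{align}
\norm{T_{\nu_1}(V_1)-T_{\nu_2}(V_2)}_{a,y}&\le\theta\norm{V_1-V_2}_{a,y}+C_2\norm{\nu_1-\nu_2}_{a,y},\label{eq:contr}\\
\norm{w\big(T_{\nu_1}(V_1)-T_{\nu_2}(V_2)\big)}_{L^\infty}&\le C\big(\norm{V_1-V_2}_{a,y}+\norm{\nu_1-\nu_2}_{a,y}\big),\label{eq:sup}
\end{align}
for all $V_1,V_2\in\cV$, $\nu_1,\nu_2\in L^2_\unif$, $0<a\le a_0$ and $y\in\R^d$.

\subsection*{Step 2: Existence}
Equip $L^2_\unif$ with the norm $\norm{f}_*=\sup_y\norm{f}_{a_0,y}$, and consider its closed subset
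\[
X=\Big\{V\in\cV:\norm{V}_*\le\frac{C_2}{1-\theta}\norm{\nu}_*\Big\}.
\]
Let $V\in X$. Since $T_0(0)=0$, inequality~\eqref{eq:contr} gives $\norm{T_\nu(V)}_*\le\frac{C_2}{1-\theta}\norm{\nu}_*$, and~\eqref{eq:sup} gives $\norm{T_\nu(V)}_{L^\infty}\le C\norm{\nu}_*$. The latter is at most $g/2$ if $\alpha_c$ is small. So $T_\nu$ maps $X$ into itself, and by~\eqref{eq:contr} it is a contraction. Let $V_\nu$ be its fixed point, and let $\gamma_\nu=P_{V_\nu}$.

\subsection*{Step 3: Stability and uniqueness}
Suppose that $V_1,V_2\in\cV$ solve~\eqref{eq:V} with defects $\nu_1,\nu_2$. The left side of~\eqref{eq:contr} is then $\norm{V_1-V_2}_{a,y}$, which is finite, so the first term on the right can be absorbed. Using Proposition~\ref{prop:lip} once more for the densities, we obtain
\begin{equation}\label{eq:stab}
\norm{V_1-V_2}_{a,y}+\norm{F(V_1)-F(V_2)}_{a,y}\le C\norm{\nu_1-\nu_2}_{a,y}
\end{equation}
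for all $0<a\le a_0$ and $y\in\R^d$.

The case $V_2=0$, $\nu_2=0$ gives~\eqref{eq:rhobound}, with a constant independent of $\alpha_c$. The case $\nu_1=\nu_2$ shows that~\eqref{eq:V} has at most one solution in $\cV$. Finally, let $\gamma$ be any solution of~\eqref{eq:rHF} that satisfies~\eqref{eq:rhobound}. Its potential is $V_\per+V$, where $V=Y_m*(\rho_\gamma-\rho_{\gamma_0}-\nu)$, so $\norm{V}_{L^\infty}\le C\alpha_c$. After decreasing $\alpha_c$ we have $V\in\cV$. Hence $V=V_\nu$ and $\gamma=\gamma_\nu$.\qed

\section{Proof of Theorem~\ref{th:decay} (Decay estimates)}\label{sec:decay}

Outside $B(y,R)$ we have $w_{a_0,y}\le e^{-a_0R/2}w_{a_0/2,y}$. Hence
\[
\norm{\nu-\nu'}_{a_0,y}\le Ce^{-a_0R/2}\norm{\nu-\nu'}_{L^2_\unif}.
\]
By~\eqref{eq:stab}, the same bound holds for $W=V_\nu-V_{\nu'}$ and for $\rho_\nu-\rho_{\nu'}$. By~\eqref{eq:V}, it also holds for $\Delta W$. Since $w\ge c$ on $2\Gamma+y$, this controls the second term in the theorem, and the interior elliptic estimate
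\[
\norm{W}_{H^2(\Gamma+y)}\le C\big(\norm{W}_{L^2(2\Gamma+y)}+\norm{\Delta W}_{L^2(2\Gamma+y)}\big)
\]
controls the first. For the third, integrate~\eqref{eq:trace} along $\cC$ with $a=a_0$.\qed

\section{Proof of Theorem~\ref{th:thermo} (Thermodynamic limit)}\label{sec:thermo}

Cover $B$ by finitely many cubes $\Gamma+y$. For $L\ge2|y|$, the admissible defects $\nu$ and $\nu\one_{\Gamma_L}$ coincide on $B(y,L/2-|y|)$. Theorem~\ref{th:decay} therefore bounds the trace norm in the statement by $C_Be^{-cL/2}\norm{\nu}_{L^2_\unif}$ for large $L$.\qed

\section{Proof of Theorem~\ref{th:dos} (Expansion of the density of states)}\label{sec:dos}

Fix $\varphi\in\cS(\R)$. For an integer $r\ge0$, let $Z_r=\{k\in\Z^d:|k|_\infty<r\}$. The influence of the sites outside $Z_r$ on the central cell is measured by
\[
\eta(r)=\sup\Big\{\norm{\one_\Gamma\big(\varphi(H_S)-\varphi(H_{S'})\big)}_{\Sch_1}:S\cap Z_r=S'\cap Z_r\Big\}.
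\]
We need only the following estimate, which is proved at the end of the section.

\begin{lemma}\label{lem:infl}
For every $j\ge1$, we have $\sum_{r\ge0}(1+r)^{jd-1}\eta(r)\le C_j\norm{\chi}_{L^2}[\varphi]_j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:dos}]
Let
\[
h(S)=\Tr\big(\one_\Gamma(\varphi(H_S)-\varphi(H_0))\big),\qquad h_L(S)=h(S\cap Z_L).
\]
Then $|h-h_L|\le\eta(L)\to0$. In particular $h$ is bounded and measurable, and $\langle n_p-n_0,\varphi\rangle=\EE_ph=\lim_{L\to\infty}\EE_ph_L$.

\medskip\noindent\emph{Step 1: Finite differences.}
For finite $K\subset\Z^d$, put
\[
D_Kh(S)=\sum_{K'\subset K}(-1)^{|K\setminus K'|}\,h\big((S\setminus K)\cup K'\big).
\]
Let $|K|=j\ge1$, and choose $k\in K$ for which $r=|k|_\infty$ is largest. Grouping the terms in pairs that differ only at $k$ gives $|D_Kh|\le2^{j-1}\eta(r)$. At most $C_j(1+r)^{jd-1}$ sets $K$ of size $j$ have a given value of $r$. By Lemma~\ref{lem:infl},
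\begin{equation}\label{eq:sumD}
\sum_{|K|=j}\sup_S|D_Kh(S)|\le C_j\norm{\chi}_{L^2}[\varphi]_j.
\end{equation}

\medskip\noindent\emph{Step 2: Taylor's formula.}
If each site $k\in Z_L$ is given its own probability $p_k$, the expectation of $h_L$ is affine in each $p_k$, and $\partial/\partial p_k$ acts by inserting $D_{\{k\}}$. Setting all $p_k$ equal to $p$, we obtain
\[
\frac1{j!}\frac{d^j}{dp^j}\EE_ph_L=\sum_{K\subset Z_L,\ |K|=j}\EE_p\big[D_Kh(S\cap Z_L)\big].
\]
By~\eqref{eq:sumD}, this is bounded uniformly in $p\in[0,1]$ and $L$. Apply Taylor's formula at $p=0$, where $S=\emptyset$ and $h(\emptyset)=0$, and let $L\to\infty$. The coefficients converge by~\eqref{eq:sumD}, and we find
\[
\Big|\EE_ph-\sum_{j=1}^Jp^j\sum_{|K|=j}D_Kh(\emptyset)\Big|\le C_{J}\norm{\chi}_{L^2}[\varphi]_{J+1}\,p^{J+1}.
\]

\medskip\noindent\emph{Step 3: The coefficients.}
By uniqueness and the periodicity of $H_0$, translating $S$ by $l\in\Z^d$ translates $H_S$ by $l$. For finite nonempty $K$ it follows that
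\[
\norm{\one_{\Gamma+l}\big(\varphi(H_K)-\varphi(H_0)\big)}_{\Sch_1}\le\eta\Big(\min_{k\in K}|k-l|_\infty\Big).
\]
This is summable in $l$ by Lemma~\ref{lem:infl} with $j=1$. So $\varphi(H_K)-\varphi(H_0)$ is trace class, with trace $\sum_{l}h(K-l)$. The definition of $\mu_K$ now reads
\[
\langle\mu_K,\varphi\rangle=\frac1{|K|}\sum_{l\in\Z^d}D_{K-l}h(\emptyset).
\]
Every set of $j$ sites can be written as $K-l$, with $0\in K$, in exactly $j$ ways. Therefore
\[
\sum_{K\ni0,\ |K|=j}\langle\mu_K,\varphi\rangle=\sum_{|K|=j}D_Kh(\emptyset).
\]
By~\eqref{eq:sumD}, the series converges absolutely and is bounded by $C_j\norm{\chi}_{L^2}[\varphi]_j$. Thus the series defining $\mu_j$ converges in $\cS'(\R)$, and $\langle\mu_j,\varphi\rangle$ is the coefficient of $p^j$ in Step~2.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:infl}]
Let $z=x+it$ with $0<|t|\le1$, so that $\Lambda=\Lambda(z)\le C\langle x\rangle/|t|$. Take $a=\min(a_0,c_0)/\Lambda$. If $S\cap Z_r=S'\cap Z_r$, then
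\[
\norm{\nu_S-\nu_{S'}}_{a,0}^2\le C\norm{\chi}_{L^2}^2\sum_{|k|_\infty\ge r}e^{-2a|k|}\le C\norm{\chi}_{L^2}^2\,a^{-d}e^{-ar}.
\]
By~\eqref{eq:trace} and~\eqref{eq:stab},
\begin{equation}\label{eq:res}
\norm{\one_\Gamma\big((z-H_S)^{-1}-(z-H_{S'})^{-1}\big)}_{\Sch_1}\le C\norm{\chi}_{L^2}\,\Lambda^{2+d/2}e^{-cr/\Lambda}.
\end{equation}

Put $N=(j+1)d+2$, and let $\tau\in C_c^\infty(-1,1)$ equal $1$ near $0$. The Helffer--Sj\"ostrand formula (see \cite[Section~2.2]{Davies}) states that, for any self-adjoint operator $H$,
\[
\varphi(H)=-\frac1\pi\int_{\R^2}\bar\partial\tilde\varphi(z)\,(z-H)^{-1}\,dx\,dt,\qquad\tilde\varphi(z)=\tau(t)\sum_{\beta=0}^N\varphi^{(\beta)}(x)\frac{(it)^\beta}{\beta!}.
\]
Here $\bar\partial=\frac12(\partial_x+i\partial_t)$, and direct differentiation gives
\[
|\bar\partial\tilde\varphi(z)|\le C_j\,\one_{\{|t|\le1\}}\,|t|^N\sum_{\beta\le N+1}|\varphi^{(\beta)}(x)|.
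\]
Insert~\eqref{eq:res} in the formula and use $\sum_{r\ge0}(1+r)^{jd-1}e^{-cr/\Lambda}\le C_j\Lambda^{jd}$. Since $2+d/2+jd\le N$ and $\Lambda\ge1$, we obtain
\begin{align*}
\sum_{r\ge0}(1+r)^{jd-1}\eta(r)&\le C_j\norm{\chi}_{L^2}\int_{\R^2}|\bar\partial\tilde\varphi|\,\Lambda^N\,dx\,dt\\
&\le C_j\norm{\chi}_{L^2}\sum_{\beta\le N+1}\int_\R\langle x\rangle^N|\varphi^{(\beta)}(x)|\,dx\le C_j\norm{\chi}_{L^2}[\varphi]_j.\qedhere
\end{align*}
\end{proof}

\end{document}
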